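\documentclass[reqno,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,enumerate,geometry,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}

\title{Undecidability in Euclidean Ramsey theory}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{05D10, 52C10, 03D35}

\begin{document}

\begin{abstract}
We show that, for every $r\ge2$, no algorithm can decide whether a given finite set of integer points has a monochromatic copy in every $r$-colouring of $\EE^n$ for large $n$. It is also undecidable whether every red/blue-colouring of a space of large dimension contains a red copy of a given non-spherical set or six blue points on a line with unit gaps. In particular, the optimal length in a theorem of Conlon and F\"uhrer is not computable.
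\end{abstract}

\maketitle

\section{Introduction}

Write $\EE^n$ for $\RR^n$ with its Euclidean metric. For finite sets $X_1,\dots,X_r$, the notation $\EE^n\to(X_1,\dots,X_r)$ means that, however $\EE^n$ is coloured with $r$ colours, some colour $i$ contains an isometric copy of $X_i$. The basic problem of Euclidean Ramsey theory, initiated by Erd\H{o}s, Graham, Montgomery, Rothschild, Spencer and Straus~\cite{EGMRSS}, is to say when this relation holds. A set $X$ is \emph{$r$-Ramsey} if it holds with $X_1=\dots=X_r=X$ for some $n$, and \emph{Ramsey} if it is $r$-Ramsey for all $r$.

Erd\H{o}s et al.\ proved that every Ramsey set is \emph{spherical}, that is, lies on a sphere. The conjectured converse was recently disproved by P\'alv\"olgyi~\cite{Pal}. Soon afterwards, a preprint of OpenAI~\cite{OAI} characterised Ramsey sets by an algebraic condition, also refuting the alternative conjecture of Leader, Russell and Walters~\cite{LRW}. For sets with rational coordinates, this condition is just sphericity, which can be tested by linear algebra.

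This leaves the problem for a prescribed number of colours, where sphericity is no longer necessary. For example, let $\ell_m$ consist of $m$ collinear points with unit gaps. Then $\ell_3$ is $2$-Ramsey, even in the plane~\cite{CMY2}, while $\ell_6$ is not~\cite{EGMRSS}. Our first result says that there is no effective characterisation in this setting.

\begin{theorem}\label{thm:main}
For every fixed $r\ge2$, there is no algorithm which, given $d$ and a finite non-spherical set $X\subset\ZZ^d$, decides whether $X$ is $r$-Ramsey.
\end{theorem}

Much recent work concerns the asymmetric case where one of the sets is $\ell_m$. Conlon and Wu~\cite{CW} found an $m$ with $\EE^n\nrightarrow(\ell_3,\ell_m)$ for all $n$, and their value was lowered to $1177$ in~\cite{FT} and to $20$ in~\cite{CMY}. Conlon and F\"uhrer~\cite{CF} then showed that any finite non-spherical $X$ can take the place of $\ell_3$. There is therefore a least integer $m(X)$ with $\EE^n\nrightarrow(X,\ell_{m(X)})$ for all $n$. Our second result says that one cannot even decide whether $m(X)\le6$.

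\begin{theorem}\label{thm:line}
There is no algorithm which, given $d$ and a finite non-spherical set $X\subset\QQ^d$, decides whether $\EE^n\to(X,\ell_6)$ for some $n$.
\end{theorem}

In both cases, we turn a machine into a set $X$ which has the Ramsey property in question exactly when the machine halts. When it does not halt, our colourings are Borel and depend only on the distance to the origin, so both theorems also hold for measurable colourings. The dimension $n$ is not part of the input, and we do not know whether the problem becomes decidable when it is.

We note two consequences. First, a machine that searches for a contradiction in ZFC gives a finite set of integer points which is $2$-Ramsey if and only if ZFC is inconsistent. Second, by compactness, $X$ is $2$-Ramsey exactly when some finite set contains a monochromatic copy of $X$ in each of its $2$-colourings. Whether there is such a set of a given size is decidable, by Tarski's theorem on the real field. Hence the smallest size of such a set is not bounded by any computable function of $X$.

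Undecidability has appeared in Ramsey theory in work of Farhangi, Jackson and Mance~\cite{FJM} on polynomial equations. Our argument is closer in spirit to that of Greenfeld and Tao~\cite{GT} on tilings by a single tile, since many constraints have to be packed into one object. We simulate the machine by forbidding linear patterns in a subset of $\QQ$, merge these patterns into one and then realise that pattern by the squared norms of a point set. Colouring by squared norms goes back to~\cite{EGMRSS} and underlies~\cite{CF,CW}. The main outside tools are K\v{r}\'i\v{z}'s theorem~\cite{K91} and Szemer\'edi's theorem~\cite{Sz}. We do not use~\cite{OAI}.

\section{Proofs of Theorems~\ref{thm:main} and~\ref{thm:line}}

\subsection{Three lemmas}

A \emph{machine} has states $0,\dots,h$, where $h\ge1$, and two counters holding non-negative integers. It starts in state $0$ with both counters zero and halts on reaching state $h$. At each step it moves to a new state and changes each counter by at most one, in a way determined by its state and by which counters are zero. By a theorem of Minsky~\cite{Min}, it is undecidable whether a given machine halts.

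A \emph{system} is an affine subspace $\Sigma=q+L$ of $\RR^I$, where $I$ is finite, $q\in\QQ^I$ and $L$ is a linear subspace which has a rational basis and contains the constant vectors. Its elements are \emph{solutions}. A subset of $\RR$ \emph{avoids} $\Sigma$ if it does not contain all the coordinates of any solution. This property is invariant under translation.

An \emph{$r$-tile} of $\RR$ is a set $A$ with $A+1=A$ whose translates $A+j/r$, $0\le j<r$, partition $\RR$. We define $r$-tiles of $\QQ$ in the same way. A set has \emph{width} at most $\lambda$ if it lies in $J+\ZZ$ for some interval $J$ of length $\lambda$. Finally, for a positive integer $C$, a set $R\subset\RR$ is \emph{$C$-solid} if $R+1=R$ and the following holds for all $t\in\RR$ and $0\le s\le1/C$: if $R$ contains a finite sequence going from at most $t-Cs$ to at least $t+Cs$ in steps of absolute value at most $s$, then $t\in R$.

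The following lemmas are proved in Sections~\ref{sec:sim}--\ref{sec:geo}.

\begin{lemma}\label{lem:sim}
Given $r\ge2$ and a machine, one can compute $C$ and systems $\Sigma_1,\dots,\Sigma_k$ with the following properties.
\begin{enumerate}[(a)]
\item If the machine halts, no $r$-tile of $\QQ$ avoids all the $\Sigma_i$.
\item Otherwise, some Borel $r$-tile $A$ of $\RR$ avoids all the $\Sigma_i$. Moreover, $A$ and $\RR\setminus A$ are $C$-solid, with widths at most $1.001/r$ and $1-0.999/r$. If $r=4$, then $A$ contains no sequence $(j^2/4+\beta j+\gamma)_{j=0}^5$ with $\beta,\gamma\in\RR$.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{lem:one}
Given a rational $0<\rho\le1/2$, a positive integer $C$ and a finite non-empty list of systems, one can compute a system $\Sigma$ with no constant solution and a set $W=\{1+m/K:1\le m\le N\}$ with the following properties.
\begin{enumerate}[(a)]
\item Every set which avoids $\Sigma$ and contains at least $\rho N$ points of $W$ avoids all the listed systems.
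\item Every $C$-solid set of width at most $\min\{1.95\rho,0.8\}$ which avoids all the listed systems avoids $\Sigma$.
\end{enumerate}
Here $K$ is divisible by every positive integer up to $1000/\rho$ and $N$ is divisible by $1000K$.
\end{lemma}

\begin{lemma}\label{lem:geo}
Given a system $\Sigma$ with no constant solution and positive integers $C$ and $T$, one can compute a finite non-spherical set $X$ with rational coordinates and the following properties.
\begin{enumerate}[(a)]
\item Let $r\ge2$ and let $Z\subset\{z\in\EE^2:|z|^2\le T\}$ be finite. For large $n$, every $r$-colouring of $\EE^n$ admits an isometric embedding $\iota:Z\to\EE^n$ such that, for each colour containing no copy of $X$, the set $\{|z|^2:\iota(z)\text{ has this colour}\}$ avoids $\Sigma$.
\item If a $C$-solid set $R$ avoids $\Sigma$, then $\{x\in\EE^n:|x|^2\in R\}$ contains no copy of $X$ for any $n$.
\end{enumerate}
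\end{lemma}

In both proofs below, we start with a machine and apply the lemmas in this order. We take $T\ge10$ so large that $W\subset[1,T]$ and every solution of each $\Sigma_i$ is congruent modulo $1$ to a solution with coordinates in $[2,T-4]$. Such a $T$ can be computed by reducing solutions modulo an integer basis of the corresponding linear space and adding an integer constant.

\subsection{Monochromatic copies}

To prove Theorem~\ref{thm:main}, apply Lemma~\ref{lem:one} with $\rho=1/r$ to $\Sigma_1,\dots,\Sigma_k$ and the \emph{pair systems} $\{(t,t+j/r):t\in\RR\}$ for $1\le j<r$. Let $X$ be given by Lemma~\ref{lem:geo}. Scaling does not affect being $r$-Ramsey, so it suffices to show that $X$ is $r$-Ramsey exactly when the machine halts.

If the machine does not halt, the tile $A$ of Lemma~\ref{lem:sim} avoids all the listed systems and so avoids $\Sigma$. Give $x\in\EE^n$ colour $j$ when $|x|^2\in A+j/r$. By Lemma~\ref{lem:geo}(b), no copy of $X$ is monochromatic.

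Suppose that the machine halts and that, in some $r$-colouring of $\QQ\cap[1,T]$, every colour avoids $\Sigma$. A colour appearing at least $N/r$ times in $W$ avoids the pair systems. Since $W$ splits into sets $\{t,t+1/r,\dots,t+(r-1)/r\}$, it appears exactly $N/r$ times. Thus every colour appears exactly $N/r$ times and avoids all the listed systems. In particular, any $r$ consecutive points of a coset of $\frac1r\ZZ$ in $[1,T]$ have different colours. The colouring therefore extends to $\QQ$ with period $1$, and each colour class is then an $r$-tile. By the choice of $T$, it avoids all the $\Sigma_i$, contradicting Lemma~\ref{lem:sim}(a).

By compactness, there is a finite $V\subset[1,T]$ with a monochromatic solution of $\Sigma$ in each of its $r$-colourings. Lemma~\ref{lem:geo}(a) with $Z=\{(\sqrt v,0):v\in V\}$ now shows that $X$ is $r$-Ramsey. \qed

\subsection{Red copies versus blue lines}

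To prove Theorem~\ref{thm:line}, we may replace $\ell_6$ by $\frac12\ell_6$. Use Lemma~\ref{lem:sim} with $r=4$ and apply Lemma~\ref{lem:one} with $\rho=0.39$ to the systems
\begin{align}
&\{(t+j/4+n_j)_{0\le j\le3}:t\in\RR\}, &&n_j\in\{0,\dots,4\},\label{eq:window}\\
&\{(t_a+j/4+n_{a,j})_{a,\,1\le j\le3}:t\in\Sigma_i\}, &&n_{a,j}\in\{0,1,2\},\ 1\le i\le k,\label{eq:neg}
\end{align}
with one system for each choice of the parameters on the right. Again, let $X$ be given by Lemma~\ref{lem:geo}.

If the machine does not halt, colour $x$ blue when $|x|^2\in A$ and red otherwise. The set $\RR\setminus A$ avoids \eqref{eq:window} and \eqref{eq:neg}, since $A$ is a $4$-tile avoiding the $\Sigma_i$. Its width is at most $0.751<1.95\rho$, so it avoids $\Sigma$ and there is no red copy of $X$. The squared norms along a copy of $\frac12\ell_6$ have the form $j^2/4+\beta j+\gamma$, so no such copy is blue.

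Suppose now that the machine halts, and put
$$P_1=\{0,\tfrac12,\tfrac32\},\qquad P_2=\{0,\tfrac14,1,\tfrac94\}.$$
We claim that every red/blue-colouring of $\QQ\cap[1,T]$ has a red solution of $\Sigma$ or a blue translate of $P_1$ or $P_2$. Assume otherwise.

Along a progression with difference $1/2$, the absence of $P_1$ means that a maximal blue run has at most three terms. If it has at least two, then the next two terms, when they exist, are red. Hence at least $\frac25(m-4)$ of any $m$ consecutive terms are red (compare Newman~\cite{New}). As $W$ splits into such progressions with at least $2000$ terms each, at least $\rho N$ of its points are red. The red set therefore avoids \eqref{eq:window} and \eqref{eq:neg}.

Each coset of $\frac14\ZZ$ consists of four classes modulo $1$. By \eqref{eq:window}, among any $20$ consecutive points of the coset in $[1,T]$, one class is entirely blue. Two classes cannot both be entirely blue among $19$ consecutive points, as they would contain a translate of $P_1$ or $P_2$. So exactly one of the four classes is blue throughout $[1,T]$. The union of these classes over all cosets is a $4$-tile $A'$ of $\QQ$.

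If $t\in[2,T-3]$ is rational and not in $A'$, then $A'$ contains one of $t-\frac14$, $t+\frac14$ and $t+\frac12$. Considering $t-\frac14+P_2$, $t+P_2$ or $t+P_1$, respectively, we see that one of $t,t+1,t+2$ is red. By Lemma~\ref{lem:sim}(a), $A'$ contains a solution of some $\Sigma_i$, which we may take in $[2,T-4]$. Applying the last observation to its coordinates shifted by $\frac14,\frac12,\frac34$ gives a red solution of one of the systems \eqref{eq:neg}. This contradiction proves the claim.

By compactness, the claim holds for some finite $V\subset[1,T]$. For $0\le j\le5$, the squared norms of the points $(j/2-5/4,y)$ form the set $y^2+\frac1{16}+P_1$, and those of the points $(j/2-1,y)$ form $y^2+P_2$. We can therefore choose a finite $Z\subset\EE^2$ whose set of squared norms is $V$ and which contains a copy of $\frac12\ell_6$ realising each translate of $P_1$ or $P_2$ in $V$.

Given a colouring of $\EE^n$, with $n$ large and no red copy of $X$, take $\iota$ as in Lemma~\ref{lem:geo}(a). Call $v\in V$ red if $\iota(z)$ is red for some $z$ with $|z|^2=v$, and blue otherwise. The red part of $V$ avoids $\Sigma$, so $V$ has a blue translate of $P_1$ or $P_2$. This gives a blue copy of $\frac12\ell_6$. \qed

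\section{Proof of Lemma~\ref{lem:sim}}\label{sec:sim}

\subsection{The construction}

We store counters as powers of two, as is usual when simulating machines by piecewise linear maps (compare~\cite{KCG}). The \emph{code at scale $u>0$} of state $\omega$ and counters $n_1,n_2$ is
$$\theta=(\theta_1,\dots,\theta_5)=u\,(24,\ 25,\ 25+2^{-n_1},\ 25+2^{-n_2},\ 25+\omega/h).$$
We also put $\theta_0=30u$. The linear forms $U=\theta_2-\theta_1$ and $O=\theta_1-24U$ take the values $u$ and $0$ on a code.

A \emph{case} specifies the state $\omega$ and which counters are zero. The codes in a given case are exactly those on which four linear forms $G$ are positive. These are the two forms $U/2\pm(h(\theta_5-\theta_2)-\omega U)$ and, with suitable signs, $4(\theta_3-\theta_2)-3U$ and $4(\theta_4-\theta_2)-3U$. In a non-halting case, with next state $\omega'$, define
\begin{gather*}
F_-=O+\tfrac{20}{100}U,\quad F_0=O+\tfrac{30}{100}U,\quad F_1=O+\tfrac{24}{100}U,\quad F_2=O+\tfrac{25}{100}U,\\
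F_3=F_2+\tfrac{\kappa_1}{100}(\theta_3-\theta_2),\quad F_4=F_2+\tfrac{\kappa_2}{100}(\theta_4-\theta_2),\quad F_5=F_2+\tfrac{\omega'}{100h}U.
\end{gather*}
Here $\kappa_1,\kappa_2\in\{\frac12,1,2\}$ are chosen so that $(F_1,\dots,F_5)$ is the next code, at scale $u/100$.

The \emph{tests} of a case are the following linear forms in $(\theta_1,\dots,\theta_5,t)$: its four forms $G$ and, if it is not halting, the forms $\pm(t-F)$ for each $F$ above. The coefficients of a test sum to zero. Moreover, some $\theta_i$ has a positive coefficient. This is clear for $G$ and $F-t$, and it holds for $t-F$ because $F$ is smaller than every $\theta_i$ on a code and so is not a convex combination of them.

Let $1/\sigma$ be a multiple of $10^{10}r$ so large that each test, scaled to have integer coefficients, has coefficients whose absolute values sum to less than $1/\sigma$. Put
$$C=100/\sigma,\qquad u_k=100^{-k}/C,\qquad J_k=[20u_k,30u_k),\qquad \tau_i=10^{i+1}\sigma\quad(0\le i\le5).$$
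Let $\theta^k$ be the code at scale $u_k$ of the machine after $k$ steps.

Now let $A$ be any $r$-tile of $\RR$ or $\QQ$, and let all variables range over that field. Let $H$ be the set of $t$ for which at least two of $t-\sigma,t,t+\sigma$ lie in $A$. We make three definitions.
\begin{itemize}
\item A number $t$ has \emph{phase} $f(t)\in\{0,\frac1C,\dots,\frac{C-1}C\}$ if, for every $z\in\frac1C\ZZ$, we have $t+z\in H$ exactly when $f(t)+z\in[0,1/r)+\ZZ$. There is at most one phase.
\item For $0\le i\le5$, $t$ is \emph{$i$-marked} if it has a phase in $[0,\sigma)$ and $t+\tau_i\notin A$.
\item A number $a$ \emph{certifies} a test $\Lambda$ at $t$ if there is $x=(x_1,\dots,x_5)$ with $\Lambda(x,t)=0$ such that, for each $i$, the numbers $a,x_i,2x_i-a$ are $0$-marked and $x_i$ is $i$-marked exactly when $\theta_i$ has a positive coefficient in $\Lambda$.
\end{itemize}
We impose the following rules.
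\begin{enumerate}[(R1)]
\item Every number has a phase. If $t_1+t_2=t_3+t_4$, then $f(t_1)+f(t_2)-f(t_3)-f(t_4)$ is $0$ or $\pm1/C$ modulo $1$.
\item If $f(t)\in J_0$ and $0\le i\le5$, then $t$ is $i$-marked exactly when $f(t)<\theta^0_i$.
\item Suppose that $f(t)\in[0,\sigma)$ and $a$ certifies at $t$ all four forms $G$ of some case. Then the case is not halting. Moreover, for $0\le i\le5$, $t$ is $i$-marked if $a$ also certifies $t-F_-$ and $F_i-t$ at $t$, and is not $i$-marked if $a$ also certifies $t-F_i$ and $F_0-t$ at $t$.
\end{enumerate}

A violation of a rule is witnessed by boundedly many numbers satisfying translation-invariant rational linear equations, together with a condition on which of finitely many rational shifts of these numbers lie in $A$. For a tile, $y\notin A$ is equivalent to $y+j/r\in A$ for some $1\le j<r$. Listing all the possibilities gives systems $\Sigma_i$ which an $r$-tile avoids if and only if it obeys the rules.

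\subsection{A tile from an infinite run}

Suppose that the machine does not halt. For $0\le i\le5$, let $B_i=\bigcup_{k\ge0}[20u_k,\theta^k_i)\subset[0,\sigma)$, and put
$$B=\bigcup_{i=0}^5(\tau_i+B_i),\qquad A=\Big(\big([0,1/r)\setminus B\big)\cup(B+1/r)\Big)+\ZZ.$$
As $B\subset[0,0.001/r)$, this is a Borel $r$-tile with the required widths.

We will use the fact that \emph{a three-term progression in $B_0=\bigcup J_k$ lies in a single $J_k$}. Indeed, if its middle term is in $J_k$, its largest term is less than $60u_k$ and so is in $J_k$. Its smallest term then exceeds $10u_k$ and is also in $J_k$.

\emph{The rules.} We have $H=[0,1/r)+\ZZ$. To see this, note that if one of $t-\sigma,t,t+\sigma$ lies in $B$ or $B+1/r$ modulo $1$, then the other two do not, and either all or none of the three lie in $[0,1/r)+\ZZ$. It follows that $f(t)=\lfloor C\{t\}\rfloor/C$, where $\{t\}$ is the fractional part, and that $t$ is $i$-marked exactly when $\{t\}\in B_i$. This gives (R1) and, as the $\theta_i^0$ are multiples of $1/C$, also (R2).

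All numbers occurring in (R3) lie in $[0,\sigma)+\ZZ$. By the choice of $\sigma$, we may replace them by their fractional parts without affecting the equations. Let $a\in J_k$. If $a$ certifies $\Lambda$ at $t$, then every $x_i$ lies in $J_k$, with $x_i<\theta_i^k$ when the corresponding coefficient is positive and $x_i\ge\theta_i^k$ otherwise. Hence $\Lambda(\theta^k,t)>\Lambda(x,t)=0$. The case in (R3) is therefore that of $\theta^k$, which is not halting. The two further hypotheses give $20u_{k+1}<t<\theta_i^{k+1}$ and $\theta_i^{k+1}<t<30u_{k+1}$, respectively, so (R3) holds.

\emph{Solidity.} It suffices to find, for each $t$ and $0<s\le u_0$, a closed interval of length $s$ in $[t-Cs,t+Cs]$ on which $1_A$ equals $1_A(t)$. The line splits into intervals on which $1_A$ is constant. Apart from some of length greater than $u_0$, these are
$$z+[20u_k,\theta_i^k)\quad\text{and}\quad z+[\theta_i^{k+1},20u_k),\qquad z\in\{\tau_i,\tau_i+1/r\}+\ZZ,\quad k\ge0.$$
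Each of these has length at least $4u_k$ and lies in $z+[0,30u_k]$. We are done if the interval containing $t$ is longer than $s$. Otherwise it is one of those displayed, with $4u_k\le s$. Choose $k'$ with $s\le u_{k'}<100s$. The interval of the same kind with the same $z$ and index $k'$ has the same value of $1_A$, has length at least $4s$ and lies within $3000s\le Cs$ of $t$.

\emph{Quadratic sequences.} Let $r=4$ and $\varepsilon=0.001$, and suppose that $A$ contains six numbers with second differences $1/2$. Their fractional parts lie in $[0,\frac14+\varepsilon)$ and have second differences $\pm1/2$. They must therefore alternate between values less than $2\varepsilon$ and values greater than $\frac14-\varepsilon$. Subtracting $\frac14$ from the large ones gives an arithmetic progression. After reversing it if necessary, it has five consecutive terms $y_0\le\dots\le y_4$ with
$$y_0,y_2,y_4\in(-\infty,0)\cup B,\qquad y_1,y_3\in[0,\infty)\setminus B.$$
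As $y_1\ge0$, we have $y_2,y_4\in B$ and $y_4\le3y_2$, so both lie in the same $\tau_i+B_i$. Then $y_0=2y_2-y_4$ is within $\sigma$ of $\tau_i$, so it also lies in $\tau_i+B_i$. By the fact above, all three lie in a single interval $\tau_i+(B_i\cap J_k)$. Thus $y_1\in B$, a contradiction. This proves (b).

\subsection{An infinite run from a tile}

Suppose that an $r$-tile of $\QQ$ obeys the rules. We first correct $f$ to an affine map by the standard averaging argument (see, for example,~\cite{Kaz}).

Let $c(t,v)\in\{0,\pm1/C\}$ be congruent to $f(t+v)-f(t)-f(v)+f(0)$ modulo $1$. Then
$$c(t,v)+c(t+v,w)=c(v,w)+c(t,v+w),$$
since the two sides are congruent and small. Let $e(t)$ be the average of $c(t,\cdot)$ under a translation-invariant mean on the abelian group $\QQ$. Then $|e|\le1/C$ and $c(t,v)=e(t)+e(v)-e(t+v)$, so $\varphi=f+e-f(0)$ is a homomorphism from $\QQ$ to $\RR/\ZZ$.

By (R1) and the bound on $e$, we have $2e(t)\le e(t+v)+e(t-v)+1/C$ for all $t$ and $v$. Hence $\sup e\le\inf e+1/C$. The map $\psi=f+e-\inf e$ to $\RR/\ZZ$ thus differs from $\varphi$ by a constant and satisfies
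\begin{equation}\label{eq:psi}
\psi(t)\in f(t)+[0,1/C]\pmod 1.
\end{equation}
Since $f(t+1/C)\equiv f(t)+1/C$, $\varphi$ is not zero. Its image is divisible, so it is infinite and therefore dense. We regard the values of $\psi$ as elements of $[0,1)$.

We show by induction on $k$ that the machine runs for at least $k$ steps and that, for $0\le i\le5$,
\begin{equation}\label{eq:ind}
t\text{ is $i$-marked if }\psi(t)\in(20u_k,\theta_i^k)\text{ and is not $i$-marked if }\psi(t)\in(\theta_i^k,30u_k).
\end{equation}
For $k=0$, this follows from (R2) and \eqref{eq:psi}. Assume it for $k$, and take any $t\in\QQ$ with $\tilde t=\psi(t)\in(20u_{k+1},30u_{k+1})$. Such $t$ exist by density, and they have phase $0$ by \eqref{eq:psi}. Consider those tests of the case of $\theta^k$ which are positive at $(\theta^k,\tilde t)$. It suffices to find a single $a\in\QQ$ certifying them all at $t$, for then (R3) shows that the machine has not halted and gives \eqref{eq:ind} for $k+1$.

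For each such test $\Lambda$, let $\lambda_i$ be the coefficient of $\theta_i$ and let $\delta=\Lambda(\theta^k,\tilde t)/\sum_i|\lambda_i|$. Then $0<\delta\le u_k$. For the forms $G$, this holds because $\sum_i\lambda_i=0$ and $|\theta_i^k-25u_k|\le u_k$. For the others, it holds because $\Lambda(\theta^k,\tilde t)\le10u_{k+1}$ and $\sum_i|\lambda_i|\ge1$. Put $\tilde x_i=\theta_i^k-\delta$ if $\lambda_i>0$ and $\tilde x_i=\theta_i^k+\delta$ otherwise. Then $\Lambda(\tilde x,\tilde t)=0$. With $\tilde a=25u_k$, the numbers $\tilde a$, $\tilde x_i$ and $2\tilde x_i-\tilde a$ all lie in the interior of $J_k$.

Collect $\tilde t$, $\tilde a$ and the tuples $\tilde x$ for all these tests into one vector. It lies in the rational subspace defined by the equations $\Lambda=0$, which contains the all-one vector $\mathbf1$. We may therefore write it as $\tilde t\mathbf1+\sum_jc_jb_j$, where the $b_j$ are integer vectors in this subspace with $t$-coordinate zero. Choose $c'_j\in\QQ$ with $\varphi(c'_j)$ close to $c_j$ modulo $1$. Then $t\mathbf1+\sum_jc'_jb_j$ is a rational solution of the same equations whose image under $\psi$ is as close as we like to the original vector. By \eqref{eq:ind}, it supplies $a$ and all the required witnesses. This proves (a). \qed

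\section{Proof of Lemma~\ref{lem:one}}

\subsection{The construction}

Write the listed systems as $q_i+L_i\subset\RR^{I_i}$. Let $Q=\lceil1000/\rho\rceil!$ and let $K$ be a multiple of $2Q$ such that every coordinate of every $Kq_i$ is an integer multiple of $Q$. Choose an integer
$$\nu\ge C+K\big(1+\max_i\|q_i\|_\infty\big).$$
By Szemer\'edi's theorem, there is $N_0$ such that every subset of density at least $\rho$ of $N_0$ consecutive integers contains a progression with $2\nu+1$ terms and positive difference divisible by $Q$. Such an $N_0$ can be found by exhaustive search. Put $N=10^4CKN_0$.

A \emph{clause} is a pair $c=(i,M)$, where $M\subset\{1,\dots,N\}$ and $|M|\ge\rho N$. Its index set is the disjoint union $I_c=I_i\sqcup M$. Let $\Sigma$ consist of all functions on $\prod_cI_c$ of the form $(a_c)_c\mapsto\sum_ct_c(a_c)$, where
$$t_c(a)=K\beta_cq_i(a)+l_c(a)\quad(a\in I_i),\qquad t_c(m)=\beta_cm+\gamma_c\quad(m\in M)$$
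for some $l_c\in L_i$ and real $\beta_c,\gamma_c$ with
$$\sum_c\beta_c=1/K.$$
This is a system. It has no constant solution, since some $\beta_c$ is non-zero. For (a), let $M$ be the set of $m\in\{1,\dots,N\}$ for which the given set contains $1+m/K$. If the set also contained a solution of the $i$th system, we could take $\beta_c=1/K$ and $\gamma_c=1$ for $c=(i,M)$, and all the other functions $t_{c'}$ zero, to find a solution of $\Sigma$ in it.

\subsection{No solution in a solid set}

Let $R$ be as in (b) and suppose that it contains a solution of $\Sigma$. By Dirichlet's theorem, we can write
$$\beta_c=g_c/b_c+\delta_c,\qquad\gcd(g_c,b_c)=1,\quad1\le b_c\le N/1000,\quad|\delta_c|\le1000/(b_cN).$$
Call $c$ \emph{active} if $b_c>1000/\rho$.

We first show that at most one clause is active. For $c=(i,M)$, some block of $b_c$ consecutive integers contains at least $0.999\rho b_c$ elements of $M$. Modulo $1$, the numbers $\beta_cm$ for $m$ in this block lie within $1/b_c$ of distinct points of a coset of $\frac1{b_c}\ZZ$. So the closed $2/b_c$-neighbourhood $U_c$ of $\beta_cM$ in $\RR/\ZZ$ has measure at least $0.999\rho$. Raikov's inequality~\cite{Rai} states that $\mu(U+U')\ge\min\{1,\mu(U)+\mu(U')\}$ for non-empty closed $U,U'\subset\RR/\ZZ$. Hence $\mu(U_c+U_{c'})\ge1.998\rho$ for any two clauses $c=(i,M)$ and $c'=(i',M')$. But if they are distinct, $R$ contains a translate of $\beta_cM+\beta_{c'}M'$. If both were active, this would give the contradiction
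$$\mu(U_c+U_{c'})\le1.95\rho+4/b_c+4/b_{c'}<1.96\rho.$$

For each inactive $c=(i,M)$, choose a progression $\{m_c+jk_c:|j|\le\nu\}\subset M$ with $Q\mid k_c$ and $1\le k_c\le N_0$. Since $b_c\mid Q$, the number $\beta_ck_c$ is congruent modulo $1$ to $e_c=\delta_ck_c$. With maxima and sums taken over inactive clauses, put
$$s=\max|e_c|\le\frac1{10C},\qquad E=\sum|e_c|,\qquad\delta=\sum\delta_c,\qquad D=\Big\{\sum j_ce_c:j_c\in\ZZ,\ |j_c|\le\nu\Big\}.$$
Then $s,|\delta|\le E$, and $D$ contains a sequence going from $-\nu E$ to $\nu E$ in steps of size at most $s$. The set $R$ contains a translate of $D$ and misses an open interval of length $0.2$ in every period. Therefore $\nu E<1$, and so $|\delta|<1/K$.

If no clause were active, then $1/K-\delta$ would be a multiple of $1/Q$ strictly between $0$ and $2/K\le1/Q$. So there is exactly one active clause $c=(i,M)$, and $\beta_c\in1/K-\delta+\frac1Q\ZZ$. Consider the solution
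$$t(a)=q_i(a)+l_c(a)+\sum_{c'\ne c}t_{c'}(m_{c'})\qquad(a\in I_i)$$
of the $i$th system. Since $Kq_i(a)$ is a multiple of $Q$, the set $R$ contains $t(a)-\delta Kq_i(a)+D$ for each $a$. Moreover, $\nu E\ge|\delta Kq_i(a)|+Cs$. As $R$ is $C$-solid, it contains every $t(a)$. This contradicts the assumption that $R$ avoids the listed systems. \qed

\section{Proof of Lemma~\ref{lem:geo}}\label{sec:geo}

Call a finite set \emph{soluble} if a soluble group of isometries acts transitively on it, and \emph{subsoluble} if it is isometric to a subset of a soluble set. Both properties are preserved by scaling and by Cartesian products. We use K\v{r}\'i\v{z}'s theorem~\cite[Section~4]{K91} in the following form.

\begin{lemma}[K\v{r}\'i\v{z}]\label{lem:kriz}
Let $\Gamma$ be a soluble group of isometries of a finite Euclidean set $F$. For every $r$ and all large $n$, every $r$-colouring of $\EE^n$ contains a copy of $F$ in which each orbit of $\Gamma$ is monochromatic.
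\end{lemma}

Our set $X$ will have one part for each variable of $\Sigma$. Each part is a scaled copy of the set in the next lemma, whose construction recalls the spread vectors of Matou\v{s}ek and R\"odl~\cite{MR}.

\begin{lemma}\label{lem:S}
Given $C$, one can compute a finite set $S=-S$ of unit vectors, with rational inner products and a transitive soluble group of linear isometries, such that the following holds. If $R$ is $C$-solid, $v$ is a vector and $t+\langle v,y\rangle\in R$ for all $y\in S$, then $t\in R$.
\end{lemma}

\begin{proof}
Choose $m$ with $(1+1/C)^m\ge2C$ and put $z_j=(1+1/C)^{\min\{j,2m-j\}}$ for $0\le j<2m$, reading indices modulo $2m$. Let $p\ge\sum_jz_j$ be prime and let $(e_a)_{a\in\mathbb F_p}$ be the standard basis of $\RR^p$. Up to normalisation, $S$ consists of all vectors
$$\big(z_{j+k}(e_{a_j}-e_{b_j})\big)_{0\le j<2m}\in(\RR^p)^{2m},\qquad 0\le k<2m,\quad a_j\ne b_j.$$
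The affine group of $\mathbb F_p$ is soluble and transitive on ordered pairs of distinct elements, so its wreath product with $\ZZ/2m\ZZ$ is soluble and transitive on $S$.

Absorb the normalisation into $v$. By the pigeonhole principle, for each $j$ there are $a_j\ne b_j$ such that $v_{j,a_j}-v_{j,b_j}$ is congruent modulo $1$ to some $\alpha_j$ with $|\alpha_j|\le1/p$. So $R$ contains $t+\sum_j\pm\alpha_jz_{j+k}$ for every $k$ and every choice of signs. Let $\lambda\le1$ be the largest value of these signed sums. Changing $k$ by one changes a sum by at most $\sum_j|\alpha_j|z_{j+k}/C\le\lambda/C$. Reversing the sign of the term with $z_{j+k}=1$ changes it by $2|\alpha_j|\le2\lambda/z_m\le\lambda/C$. By taking $k$ once around the cycle, we can reverse every sign. We thus pass from $t-\lambda$ to $t+\lambda$ within $R$ in steps of size at most $\lambda/C$, so $t\in R$.
\end{proof}

\subsection{The construction}

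Write $\Sigma=q+L\subset\RR^I$, where we may assume that $q\ge0$. Let $p_1,\dots,p_d\in\ZZ^I$ be a basis of $L$ and put $p(a)=(p_1(a),\dots,p_d(a))$. Take mutually orthogonal copies of the space containing $S$, one for each $a\in I$, and write $y^{(a)}$ for $y\in S$ placed in the $a$th copy. For $w\in[0,\infty)^I$, let $X(w)$ consist of the points
$$x_{a,y}=\big(p(a),\sqrt{w_a}\,y^{(a)}\big),\qquad a\in I,\quad y\in S.$$
Their inner products are
\begin{equation}\label{eq:gram}
\langle x_{a,y},x_{a',y'}\rangle=\langle p(a),p(a')\rangle+1_{a=a'}\,w_a\langle y,y'\rangle.
\end{equation}
We write $|p|^2$ for the vector $(|p(a)|^2)_{a\in I}$ and identify numbers with constant vectors. The next lemma uses a cyclic construction of the kind found in~\cite{ILW,Mir}.

\begin{lemma}\label{lem:sub}
One can compute an integer $D$ such that, whenever $l\in L$ and $\|l\|_\infty\le T+\|q\|_\infty$, the vector $w=D-|p|^2+l$ is non-negative and $X(w)$ is subsoluble.
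\end{lemma}

\begin{proof}
Let $\mathcal W$ be the set of $w\ge0$ for which $X(w)$ is subsoluble. It is convex since, by \eqref{eq:gram}, $X(\lambda w+(1-\lambda)w')$ embeds diagonally in $\sqrt\lambda X(w)\times\sqrt{1-\lambda}X(w')$.

Let $o\in\ZZ^d$, let $M$ be a positive integer with $|p_i(a)-o_i|\le M$ for all $i$ and $a$, and put $\Delta=\sum_{|j|\le M}j^2$. We claim that $d\Delta-|p-o|^2\in\mathcal W$. Let $Y$ consist of all cyclic shifts of the tuples $(jy_j)_{j=-M}^M$ with $y_j\in S$. This set is soluble, again by a wreath product. Fix $y_*\in S$ and write $[j]$ for the representative of $j$ modulo $2M+1$ in $[-M,M]$. For each $1\le i\le d$ and $\xi\in\{\pm1\}^I$, send $(a,y)$ to
$$\big(uy_*,\ \xi_a[u+1]y,\ \dots,\ \xi_a[u+2M]y\big)\in Y,\qquad\text{where }u=p_i(a)-o_i.$$
Concatenate these vectors over all $i$ and $\xi$ and scale by $2^{-|I|/2}$. The images of $(a,y)$ and $(a',y')$ then have inner product
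$$\langle p(a)-o,p(a')-o\rangle+1_{a=a'}\big(d\Delta-|p(a)-o|^2\big)\langle y,y'\rangle.$$
They therefore form a copy of $X(d\Delta-|p-o|^2)$ in a scaled power of $Y$, proving the claim.

Now choose a positive integer $b$ so large that every $l$ in the statement lies in the convex hull of the vectors $\pm2bp_i$. Apply the claim with a common $M$, taking $o$ to be $\pm b$ times each standard basis vector. With $D=d\Delta-b^2$, we get $D-|p|^2\pm2bp_i\in\mathcal W$ for all $i$. The lemma follows by convexity.
\end{proof}

We take
$$X=X(D-|p|^2+q).$$
The weights are non-negative by Lemma~\ref{lem:sub} with $l=0$. The Gram matrix \eqref{eq:gram} is rational and positive semidefinite. By diagonalising it over $\QQ$ and writing positive rationals as sums of rational squares, we can compute a copy of $X$ with rational coordinates.

\subsection{No copy of $X$}

Let $(x'_{a,y})$ be any copy of $(x_{a,y})$. An isometry between finite sets extends to their affine hulls, so $|x'_{a,y}|^2-|x_{a,y}|^2$ is an affine function of $x_{a,y}$. Now $|x_{a,y}|^2=D+q_a$, and every affine function of $p(a)$ defines a vector in $L$. Hence there are $t\in\Sigma$ and vectors $v_a$ such that
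$$|x'_{a,y}|^2=t_a+\langle v_a,y\rangle\qquad\text{for all }a\in I,\ y\in S.$$
If all these numbers lie in a $C$-solid set $R$, then so does every $t_a$, by Lemma~\ref{lem:S}. This proves (b). If $X$ were spherical, some copy would have all these numbers equal, and averaging over $\pm y$ would make $t$ constant. So $X$ is non-spherical.

\subsection{Finding a copy of $X$}

It remains to prove (a). There are finitely many solutions $t\in\Sigma$ whose coordinates all lie in $\{|z|^2:z\in Z\}$. For each of them, Lemma~\ref{lem:sub} gives a soluble set $Y_t$ containing a copy of
$$X_t=X(D-|p|^2+q-t).$$
The set $S^*=\{y^{(a)}:a\in I,\ y\in S\}$ has a transitive soluble group of linear isometries, since we may also permute the copies of $S$ cyclically. Thus
$$F=\{z\otimes y:z\in Z,\ y\in S^*\}\times\prod_tY_t$$
has a soluble group of isometries whose orbits are the sets $(z\otimes S^*)\times\prod_tY_t$. By Lemma~\ref{lem:kriz}, for large $n$, every $r$-colouring of $\EE^n$ contains a copy of $F$ on which the colour depends only on $z$. Fixing $y$ and the coordinates in the $Y_t$ gives the isometric embedding $\iota$.

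Suppose that the points $\iota(z_a)$, $a\in I$, share a colour and that $t=(|z_a|^2)_{a\in I}$ is a solution of $\Sigma$. For $a\in I$ and $y\in S$, take the point of $F$ whose first coordinate is $z_a\otimes y^{(a)}$, whose $Y_t$-coordinate is the point of $X_t$ indexed by $(a,y)$ and whose other coordinates are fixed. All these points have the common colour. Their first coordinates have inner products $1_{a=a'}t_a\langle y,y'\rangle$. By \eqref{eq:gram}, they form a copy of
$$X\big((D-|p|^2+q-t)+t\big)=X,$$
as required. \qed

\end{document}
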